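# The algebraic densities that admit exactly solvable chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all algebraic probability densities on the unit interval that are invariant under an ergodic piecewise algebraic map. No addition theorem, solution formula, continuity or expansion is assumed. Such a map exists exactly when the distribution function becomes algebraic after composition with a possibly degenerate Weierstrass function. The density is then also preserved by a piecewise algebraic conjugate of the tent map, with explicit solutions. Otherwise, all piecewise algebraic maps preserving the density share a nonconstant first integral. The criterion extends Umeno's two-parameter family of elliptic densities to countably many two-parameter families in every genus. It also settles the beta distributions with rational parameters. The obstruction comes from Hodge theory and holds in every dimension.

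---

The long-time statistics of a chaotic map can be computed exactly once its invariant density is known. Few nonlinear maps have a known density, and the classical ones all involve circular or elliptic functions. Ulam and von Neumann [1] found the density $1/(\pi\sqrt{x(1-x)})$ for the map $4x(1-x)$ of $I=[0,1]$. Katsura and Fukuda [2] deformed this map using Jacobi's function sn. Umeno [3] then obtained rational maps $f_{l,m}$ with the densities

$$
\rho(x)=\frac{1}{2K(l,m)\sqrt{x(1-x)(1-lx)(1-mx)}},\qquad m\le l<1, \tag{1}
$$

where $K(l,m)$ normalizes the mass, and with solutions in elliptic functions. He called a system with both an explicit density and explicit solutions *exactly solvable chaos*.

Umeno argued that his family is essentially maximal, using Weierstrass's theorem on algebraic addition formulas. In a sequel [4] he added Ritt's classification of commuting rational maps [5] and explained why his construction yields no hyperelliptic density. The maps in question are Chebyshev and Lattès maps, whose theory is surveyed by Milnor [6].

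These arguments concern rational maps whose orbits are already known to be parametrized by a periodic function. They do not apply to densities found by solving the transfer equation directly, such as those of Jafarizadeh, Behnia and coworkers [7] or those of piecewise fractional linear maps, for which new examples are still appearing [8]. At the other extreme, every positive density is invariant under some chaotic map if transcendental maps are allowed [9].

It is therefore natural to ask which algebraic densities can be invariant under an ergodic map given by algebraic formulas. This letter answers the question completely on the interval, and proves the necessary condition in every dimension.

We call a map *semialgebraic* if its graph is described by finitely many real polynomial equations and inequalities. On an interval this means that it has finitely many pieces, each a branch of an algebraic function. Jumps are allowed, and null sets are ignored.

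Let $\rho$ be a semialgebraic probability density on $I$, positive except at finitely many points. Put $\mu=\rho\,dx$ and $\Phi(x)=\mu([0,x])$. Let $\sigma$ be the even, $2$-periodic extension of $\Phi^{-1}$, and let

$$
\tau=\Phi^{-1}\circ\Lambda\circ\Phi,\qquad \Lambda(\theta)=1-|1-2\theta| . \tag{2}
$$

The map $\tau$ is continuous, preserves $\mu$, and is isomorphic to fair coin tossing. Its orbits are

$$
x_n=\sigma(2^n\theta_0),\qquad \theta_0=\Phi(x_0). \tag{3}
$$

For the density (1), $\tau=f_{l,m}$. In general $\tau$ is transcendental.

Cut $I$ into open intervals $U_i$ on which $\rho$ is analytic and positive. Let $C_i$ be the compact Riemann surface of the algebraic function $\rho|_{U_i}$. Let $\omega_i=\rho\,dx$ be the resulting meromorphic differential, and let $Y_i$ be $C_i$ with the poles of $\omega_i$ removed. The *period group* $\Gamma\subset\mathbb C$ is generated by the integrals of all the $\omega_i$ over closed paths in $Y_i$.

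For a discrete subgroup $L\subset\mathbb C$, put

$$
\wp_L(u)=u^{-2}+\sum_{\gamma\in L\setminus\{0\}}\left[(u-\gamma)^{-2}-\gamma^{-2}\right].
$$

This is $u^{-2}$ if $L=0$, a rational function of $e^{2\pi iu/\gamma}$ if $L=\gamma\mathbb Z$, and the Weierstrass elliptic function if $L$ is a lattice.

**Theorem 1.** *The following are equivalent.*

*(a) Some semialgebraic map $T:I\to I$ preserves $\mu$ and is ergodic.*

*(b) Either $\Gamma=0$; or $\Gamma$ is infinite cyclic and all poles of the $\omega_i$ are simple; or $\Gamma$ is a lattice and the $\omega_i$ have no poles.*

*(c) The function $\wp_L\circ\Phi$ is semialgebraic for some discrete subgroup $L=\bar L$ of $\mathbb C$.*

*(d) The map $\tau$ is semialgebraic.*

*If these conditions fail, there is a real semialgebraic function $h$, not almost everywhere constant, such that $h\circ T=h$ for every semialgebraic $T$ preserving $\mu$. If in addition $\rho$ is analytic and positive on $(0,1)$, there is an integer $M\geq1$ such that $T^M=\mathrm{id}$ for all such $T$.*

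We call $\rho$ *solvable* when these conditions hold. The addition theorem, which is a hypothesis in [3,4], is here a consequence of ergodicity.

The second result continues the family (1). Let $\mathcal D_k$ be the set of $l\in\mathbb R^k$ whose entries are distinct, nonzero and less than $1$. Put

$$
P_l(x)=x(1-x)\prod_{i=1}^k(1-l_ix),\qquad \rho_l=\frac{\kappa}{\sqrt{P_l}}, \tag{4}
$$

where $\kappa$ normalizes the mass. The curve $y^2=P_l(x)$ has genus $g=\lceil k/2\rceil$. Let $e_1<\dots<e_{k+2}$ be the roots of $P_l$, and let

$$
A_j=\int_{e_j}^{e_{j+1}}\frac{dx}{\sqrt{|P_l(x)|}},\qquad 1\le j\le 2g .
$$

**Theorem 2.** *The density $\rho_l$ is solvable if and only if $A_j/A_{j+2}$ is rational for $1\le j\le 2g-2$. The solvable parameters are dense in $\mathcal D_k$. They form a countable union of analytic surfaces when $k$ is even, and of analytic curves when $k$ is odd. For each of them, $\tau$ is an algebraic function that is real analytic on all of $I$.*

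For $k=1,2$ the condition is empty, and we recover the maps of [2,3].

We begin with the constructive half of Theorem 1. It adapts the classical reduction of Abelian integrals [10] and the conjugation argument of [3].

*Proof of (b)⇒(c)⇒(d)⇒(a).* Assume (b). Complex conjugation acts on each $C_i$ and carries $\omega_i$ to its conjugate. Hence $\Gamma=\bar\Gamma$, and $\wp_\Gamma$ is real on the real axis. Continue $\Phi|_{U_i}$ to the integral $u=\int\omega_i$ on $Y_i$, which is single valued modulo $\Gamma$.

If $\Gamma=0$, then $u$ is meromorphic on $C_i$. If $\Gamma=\gamma\mathbb Z$, then $e^{2\pi iu/\gamma}$ is single valued on $Y_i$. Near a simple pole with residue $r$ and local coordinate $t$, it is a unit times $t^{2\pi ir/\gamma}$. The exponent is an integer, so this function is meromorphic on $C_i$. If $\Gamma$ is a lattice, then $u$ is a holomorphic map $C_i\to\mathbb C/\Gamma$.

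In each case $\wp_\Gamma(u)$ is meromorphic on $C_i$, and hence algebraic in $x$. This proves (c).

Assume (c), and put $\varphi=\wp_L\circ\Phi$. The functions $\wp_L(u)$, $\wp_L(2u)$ and $\wp_L(2-2u)$ are rational functions on one algebraic curve, so any two are algebraically dependent. Multiplying two such relations gives a nonzero real polynomial $Q$ with

$$
Q\big(\varphi(x),\varphi(\tau(x))\big)=0
$$

for all but finitely many $x$.

Since $\varphi$ is finite-to-one, the semialgebraic set $\{(x,y):Q(\varphi(x),\varphi(y))=0\}$ has empty interior. Over each interval of a suitable finite partition, it is therefore a finite union of disjoint graphs of continuous semialgebraic functions [11]. By continuity, $\tau$ coincides with one of them on each interval. This proves (d).

Finally, (d) implies (a) because $\tau$ is ergodic. ∎

We next derive Theorem 2 from Theorem 1, whose remaining half is proved below. The argument is a real form of the familiar density of torus covers in period coordinates [12]. We include the required calculation.

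*Proof of Theorem 2.* Write $P=P_l$, $d=k+2$ and $\omega=dx/y$ on the curve $C:y^2=P(x)$. The form $\omega$ is holomorphic. The cycles around the segments $[e_j,e_{j+1}]$, $j\le 2g$, form a basis of $H_1(C,\mathbb Z)$. Their periods are alternately of the forms $\pm2A_j$ and $\pm2iA_j$.

Thus $\Gamma$ is a lattice exactly when the $A_j$ of odd index are commensurable and those of even index are commensurable. This is the stated criterion.

We claim that $R(l)=(A_j/A_{j+2})_{j\le 2g-2}$ is a submersion. Let $S$ be the $(d+1)$-dimensional space spanned by $\omega$ and the forms $\omega/(x-e_j)$. These forms have no residues, so they define classes in $H^1(C,\mathbb C)$.

An exact form in $S$ has a primitive that is odd in $y$ and has at most simple poles at $y=0$. It therefore equals

$$
d(q/y)=\Big(q'(x)-\frac12\sum_j\frac{q(x)}{x-e_j}\Big)\omega \tag{5}
$$

for a polynomial $q$. The bracket must be bounded at infinity, which forces $\deg q\in\{0,1,d/2\}$. So the exact forms span at most two dimensions if $d=2g+1$, and at most three if $d=2g+2$. In both cases $S$ maps onto the $2g$-dimensional space $H^1(C,\mathbb C)$.

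Taking $q=x$ and $q=x-1$ in (5) expresses the classes of $\omega/(x-1)$ and $\omega/x$ through those of $\omega$ and the $\omega/(x-1/l_i)$. Moreover,

$$
\frac{\partial\omega}{\partial l_i}=-\frac{1}{2l_i}\Big(1+\frac{1/l_i}{x-1/l_i}\Big)\omega .
$$

Hence $\omega$ and its parameter derivatives span $H^1(C,\mathbb C)$. Equivalently, the vector $A=(A_j)$ and its partial derivatives span $\mathbb R^{2g}$. The map $A\mapsto(A_j/A_{j+2})$ is a submersion whose differential kills the vector $A$. This proves the claim.

Consequently $R^{-1}(\mathbb Q^{2g-2})$ is dense, and it is a countable union of analytic submanifolds of dimension $k-2g+2$.

It remains to check analyticity. The function $\sigma$ solves $\sigma''=P'(\sigma)/(2\kappa^2)$, so it is analytic on $\mathbb R$. Its only critical points are nondegenerate extrema at the integers. Both $\sigma(\theta)$ and $\sigma(2\theta)$ are even about each integer. The identity $\tau(\sigma(\theta))=\sigma(2\theta)$ then shows that $\tau$ is analytic on $[0,1]$, including the endpoints. ∎

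Allowing complex branch points gives explicit equations in every genus. Let $c_p(x)=\sin^2(p\arcsin\sqrt x)$, a polynomial of degree $p$. For distinct nonzero $l,m<1$, the density

$$
\rho(x)=\frac{1}{2K(l,m)\sqrt{x(1-x)\,(1-l\,c_p(x))\,(1-m\,c_p(x))}} \tag{6}
$$

has genus $p$. The substitution $x=\sin^2\vartheta$ gives $c_p(x)=\sigma_1(p\Phi(x))$, where $\sigma_1$ is the function $\sigma$ belonging to (1). Since $\sigma_1$ is even and $2$-periodic, the map $\tau$ of (6) satisfies the algebraic equation

$$
c_p(\tau(x))=f_{l,m}(c_p(x)).
$$

Could some other map, unrelated to any addition formula, preserve a density that violates (b)? We show that it cannot be ergodic. The proof is the same in every dimension, so let $\mu=\rho\,dx$ now be a probability measure on $\mathbb R^n$ with semialgebraic density.

A *model* of $\mu$ consists of the following data.

- Finitely many disjoint, connected, open semialgebraic sets $U_i$ of total mass one, on which $\rho$ is analytic and positive.
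- Smooth irreducible complex quasiprojective varieties $Y_i$ of dimension $n$, with regular $n$-forms $\omega_i$.
- Real analytic semialgebraic maps $s_i:U_i\to Y_i$ with relatively compact images, such that $s_i^*\omega_i=\rho\,dx$.

The last identity implies that $s_i$ is an immersion with Zariski dense image.

For $n=1$, the curves $Y_i$ introduced earlier form a model. Indeed, $U_i$ lifts to an arc in $C_i$, and integrability of $\rho$ excludes a pole of $\omega_i$ at either end of the arc. Models exist for every $n$ by resolution of singularities [13].

We use the following facts from Deligne's theory [14]. For a smooth quasiprojective variety $Y$, the space $H^n(Y,\mathbb Q)$ carries a mixed Hodge structure, and pullback by a morphism respects it. Kernels of morphisms and intersections of substructures are substructures.

If $\dim Y=n$, the top step $F^n$ of the Hodge filtration consists of the classes of *logarithmic* $n$-forms. These are the regular forms on $Y$ with at most simple poles along the boundary of a normal crossing compactification. Pullbacks of logarithmic forms are logarithmic, and a logarithmic form whose class vanishes is zero.

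Put $H=\bigoplus_iH^n(Y_i,\mathbb Q)$ and $\omega=(\omega_i)$. Let $V\subset H$ be the smallest mixed Hodge substructure whose complexification contains $[\omega]$. Let $N$ be the space of tuples $\eta=(\eta_i)$ of logarithmic forms with $[\eta]\in V_{\mathbb C}$, so that $N\cong F^nV_{\mathbb C}$. For $\eta\in N$, define a complex-valued semialgebraic function $h_\eta$ by

$$
s_i^*\eta_i=h_\eta\,\rho\,dx\quad\text{on }U_i .
$$

These functions are constructed from the density alone.

**Theorem 3.** *Every semialgebraic map $T$ preserving $\mu$ satisfies $h_\eta\circ T=h_\eta$ almost everywhere, for all $\eta\in N$. In particular, if some such $T$ is ergodic, then $N\subset\mathbb C\,\omega$.*

*Proof.* Off a semialgebraic null set, $T$ is analytic. Its Jacobian cannot vanish on an open set of positive mass, since the image of that set would be null.

Cell decomposition of the graph of $T$ [11] therefore gives finitely many connected open semialgebraic sets $B$, of total mass one, with the following properties. Each $B$ lies in one set $U_{i_0}$. The preimages of its points are given by analytic semialgebraic inverse branches $\psi_j:B\to U_{i_j}$, $1\le j\le r$, whose Jacobians have constant signs $\epsilon_j=\pm1$.

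Invariance of $\mu$ is the transfer equation

$$
\rho\,dx=\sum_{j=1}^r\epsilon_j\,\psi_j^*(\rho\,dx)\quad\text{on }B. \tag{7}
$$

Consider the map

$$
s=(s_{i_0},\,s_{i_1}\circ\psi_1,\dots,\,s_{i_r}\circ\psi_r):B\to Y_{i_0}\times\dots\times Y_{i_r}.
$$

Let $Z$ be the smooth locus of the Zariski closure of $s(B)$, with projections $p_0,\dots,p_r$. It is irreducible because $B$ is connected and $s$ is analytic. Its dimension is at most $n$ because the coordinates of $s$ are algebraic functions. It is exactly $n$ because $p_0$ is dominant.

Every regular $n$-form on $Z$ is a rational function times $p_0^*\omega_{i_0}$. Since $s(B)$ is Zariski dense, such a form vanishes if its pullback by $s$ does. Hence (7) gives $D\omega=0$, where

$$
D\eta=p_0^*\eta_{i_0}-\sum_{j=1}^r\epsilon_j\,p_j^*\eta_{i_j}. \tag{8}
$$

The coefficients in (8) are integers. The same formula therefore defines a morphism of mixed Hodge structures $H\to H^n(Z,\mathbb Q)$. Its kernel is a substructure whose complexification contains $[\omega]$, so the kernel contains $V$.

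For $\eta\in N$, the form $D\eta$ is thus logarithmic and has zero class. It must vanish. Pulling back by $s$, we find that $h_\eta\rho$ satisfies the same equation (7) as $\rho$, on every $B$.

Next we check that $h_\eta\in L^1(\mu)$. The fibers of the semialgebraic immersion $s_i$ have bounded finite cardinality. Its image is a relatively compact semialgebraic set of dimension $n$, and so has finite $n$-dimensional volume. The form $\eta_i$ is bounded on the closure of this image. Hence $s_i^*\eta_i$ is integrable.

Let $h$ be the real or imaginary part of $h_\eta$. We have shown that $h\mu$ is a finite invariant signed measure. For $t\in\mathbb R$ and $E=\{h>t\}$, it follows that

$$
\int_{T^{-1}E}(h-t)\,d\mu=\int_E(h-t)\,d\mu .
$$

The right side is the largest integral of $h-t$ over any measurable set, and a set attaining it contains $E$ up to a null set. Since $\mu(T^{-1}E)=\mu(E)$, we get $T^{-1}E=E$ up to a null set. Letting $t$ run through the rationals gives $h\circ T=h$.

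If $T$ is ergodic, then $h_\eta$ equals a constant $\lambda$. Zariski density of the sets $s_i(U_i)$ gives $\eta=\lambda\omega$. ∎

The action of correspondences on cohomology used here is standard, and volume forms preserved by correspondences of Calabi–Yau varieties were studied by Voisin [15]. The point of Theorem 3 is that ergodicity forces the Calabi–Yau type condition $\dim F^nV_{\mathbb C}\le1$. On curves this condition leaves very little freedom.

*End of the proof of Theorem 1.* Let $n=1$. We show that $N\subset\mathbb C\omega$ implies (b).

The Hodge types in $H$ are $(1,0)$, $(0,1)$ and $(1,1)$, and the weight one part is $\bigoplus H^1(C_i,\mathbb Q)$. Let $V$ have Hodge numbers $h^{1,0}=h^{0,1}=a$ and $h^{1,1}=b$. Then

$$
\dim N=a+b,\qquad \dim V=2a+b .
$$

If $V=0$, all periods vanish and $\Gamma=0$. Otherwise $N=\mathbb C\omega$. Then all poles of the $\omega_i$ are simple, $[\omega]\ne0$, and $a+b=1$.

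If $b=1$, then $[\omega]$ is a complex multiple of a rational class. As $\Gamma$ is finitely generated and nonzero, it is infinite cyclic.

If $a=1$, then $V$ lies in the weight one part. The $\omega_i$ therefore have no residues, and hence no poles. The class $[\omega]$ and its conjugate form a basis of $V_{\mathbb C}$. In a rational basis $v_1,v_2$ of $V$ we thus have $[\omega]=\alpha v_1+\beta v_2$, with $\alpha,\beta$ independent over $\mathbb R$. The values of $(v_1,v_2)$ on integral cycles form a finitely generated subgroup of $\mathbb Q^2$ of rank two. So $\Gamma$ is a lattice.

Together with Theorem 3, this proves (a)⇒(b).

If (b) fails, choose $\eta\in N\setminus\mathbb C\omega$. The real or imaginary part of $h_\eta$ is the required function $h$.

When $\rho$ is analytic and positive on $(0,1)$, we may use the single interval $U_1=(0,1)$. Then $h$ is analytic, nonconstant and semialgebraic, so its level sets have at most $\nu$ points for some $\nu$. Almost every orbit stays in one level set and, by Poincaré recurrence, is periodic. Hence $T^{\nu!}=\mathrm{id}$ almost everywhere. ∎

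We now apply these results to familiar densities.

*Genus two.* Let $k=3$ or $4$ in (4), and suppose that the rationality condition fails. Then $N$ contains $\omega$ and is larger than $\mathbb C\omega$, so it contains both $dx/y$ and $x\,dx/y$. The coordinate $x$ is then a first integral. Thus each of these densities either carries exactly solvable chaos or is preserved by no semialgebraic map other than the identity.

*Rational densities.* Here $\Gamma$ is generated by $2\pi i$ times the residues of $\rho\,dx$. Such a density is solvable exactly when all residues vanish, or when all poles of $\rho\,dx$ on the sphere are simple and the residues are commensurable.

The density proportional to $1/(1+x)-1/(2+x)+1/(3-x)$ found in [8] is of the second kind. A density $a/(1+x)+b/(2+x)$ with $a,b>0$ is solvable exactly when $a/b$ is rational.

*Beta densities.* Maps preserving $\rho\propto x^{a-1}(1-x)^{b-1}$ were built from incomplete beta functions in [9]. For positive rational $a,b$, we claim that $\rho$ is solvable exactly in the following cases:

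1. $a$ or $b$ is an integer;
2. $a=b=\tfrac12$;
3. $a+b<1$, and $a,b$ both lie in $\tfrac14\mathbb Z$ or both lie in $\tfrac16\mathbb Z$.

In the first case $\Phi$ is algebraic, so $\Gamma=0$. Otherwise the Pochhammer contour gives the nonzero period $(1-e^{2\pi ia})(1-e^{2\pi ib})$, up to a root of unity. Let $q$ be the least common denominator of $a$ and $b$. Deck transformations multiply $\omega$ by all $q$th roots of unity, so $\Gamma$ is invariant under these rotations.

Over infinity, $\omega$ is holomorphic, has simple poles, or has higher poles according as $a+b<1$, $a+b=1$ or $a+b>1$. The last possibility violates (b). If $a+b=1$, then $\Gamma$ must be cyclic, so $q=2$, which is the arcsine law. If $a+b<1$, then $\Gamma$ must be a lattice, so $q\in\{3,4,6\}$.

Conversely, let $a+b<1$ and $q\in\{3,4,6\}$. Every closed path can be deformed onto the preimage of $[0,1]$, and the integrals of $\omega$ over its edges are $q$th roots of unity up to sign. Hence $\Gamma$ is a nonzero ideal of $\mathbb Z[e^{2\pi i/q}]$, and so a lattice. This proves the claim.

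In particular, no ergodic semialgebraic map preserves the semicircle law, which is the case $a=b=3/2$.

*Several variables.* Let $P$ be a real polynomial of degree $2m\ge2n+4$ that is positive on $[0,1]^n$ and defines a smooth projective hypersurface. The forms $Q\,dx/\sqrt P$ with $\deg Q\le m-n-1$ are holomorphic on the double cover $Y$ of $\mathbb P^n$ branched along this hypersurface.

The space $H^n(Y,\mathbb Q)$ has only countably many subspaces. Hence, for almost every real $Q$, any rational subspace whose complexification contains $[Q\,dx/\sqrt P]$ contains the classes of all these forms in its complexification.

Take such a $Q$, positive on the cube, and let $\rho\propto Q/\sqrt P$ there. By Theorem 3, the functions $1/Q$ and $x_j/Q$ are first integrals. The identity is therefore the only semialgebraic map of the cube preserving $\rho\,dx$. At the next lower degree, $2m=2n+2$, there is only one holomorphic form up to scale and the obstruction disappears. For $n=1$ this is the quartic in (1).

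For Monte Carlo sampling it is useful that one auxiliary coordinate always removes the obstruction.

**Proposition 4.** *For every density $\rho$ on $I$ as in Theorem 1, solvable or not, some ergodic semialgebraic map of $I^2$ preserves $\rho(x)\,dx\,dt$.*

*Proof.* Substitutions $x=x_*\pm v^e$ near the endpoints $x_*$ of the $U_i$ make the density bounded. The map $(x,t)\mapsto(x,t\rho(x))$ then identifies the measure with area on a bounded semialgebraic region.

Choose a small square $E_0$ in this region. Cut the remainder into finitely many semialgebraic pieces that are translates of subsets $E_1,\dots,E_r$ of $E_0$. The region is thereby identified with $\{(z,j):z\in E_j\}$.

Send $(z,j)$ to $(z,j')$, where $j'>j$ is the next index with $z\in E_{j'}$. If there is no such index, send it to $(Wz,0)$, where $W$ doubles both coordinates modulo the square. This map is a Kakutani tower [16] over $W$. It is semialgebraic and preserves area. An invariant set is a union of columns over a $W$-invariant set, so the map is ergodic. ∎

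In conclusion, an algebraic density on the interval is invariant under an ergodic piecewise algebraic map exactly when it comes from a rational, circular, hyperbolic or elliptic function in the sense of Theorem 1(c). Every such density carries exactly solvable chaos of the form (3). The limitation proposed in [3] thus holds, in this form, for all piecewise algebraic maps, and it leaves room for dense families of solvable densities in every genus.

The maps we construct in higher genus are algebraic, and we do not claim that they are rational. We have not proved that the condition of Theorem 3 is sufficient when $n\ge2$. Infinite invariant measures and maps with infinitely many branches are not treated here.

---

[1] S. M. Ulam and J. von Neumann, Bull. Am. Math. Soc. **53**, 1120 (1947).

[2] S. Katsura and W. Fukuda, Physica A **130**, 597 (1985).

[3] K. Umeno, *Method of constructing exactly solvable chaos*, Phys. Rev. E **55**, 5280 (1997); chao-dyn/9610009.

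[4] K. Umeno, *Exactly solvable chaos and addition theorems of elliptic functions*, chao-dyn/9704007.

[5] J. F. Ritt, Trans. Am. Math. Soc. **25**, 399 (1923).

[6] J. Milnor, *On Lattès maps*, math/0402147.

[7] M. A. Jafarizadeh, S. Behnia *et al.*, *Hierarchy of chaotic maps with an invariant measure*, nlin/0003036.

[8] F. Schweiger, *Invariant measures for piecewise fractional linear maps*, arXiv:2602.19744.

[9] S. Grossmann and S. Thomae, Z. Naturforsch. **32a**, 1353 (1977). For beta densities see D. Pingel, P. Schmelcher and F. K. Diakonos, chao-dyn/9801028.

[10] E. D. Belokolos, A. I. Bobenko, V. B. Matveev and V. Z. Enol'skii, Russ. Math. Surv. **41**(2), 1 (1986).

[11] J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry* (Springer, 1998).

[12] A. Zorich, *Flat surfaces*, math/0609392.

[13] The argument follows P. Belkale and P. Brosnan, *Periods and Igusa local zeta functions*, Int. Math. Res. Not. **2003**, 2655. It is not needed for Theorems 1 and 2 or for the examples. Take an open cell on which $\rho$ is analytic and positive. By Hironaka's theorem, the Zariski closure of its graph has a smooth projective real resolution $\bar Y$ with a simple normal crossing divisor $\Delta$ containing the exceptional locus, the points at infinity, the ramification of the projection to $x$-space, and the preimage of the boundary of the cell. Apart from a null set, the cell lifts to a union of components of $\bar Y(\mathbb R)\setminus\Delta$. Take their projections as the $U_i$. Near each point of its closure, such a component contains a coordinate orthant, on which a pole of $\rho\,dx$ would give infinite mass. So we may take $Y_i$ to be $\bar Y$ with the polar divisor removed.

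[14] P. Deligne, *Théorie de Hodge II*, Publ. Math. IHÉS **40**, 5 (1971), §§2.3 and 3.2.

[15] C. Voisin, *K-correspondences and intrinsic pseudovolume forms*, math/0212110.

[16] S. Kakutani, Proc. Imp. Acad. Tokyo **19**, 635 (1943).
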